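\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Distal Regularity without Distality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the distal regularity lemma has no converse, even up to passing to reducts and restricting to arbitrary subsets. We construct an $\omega$-stable graph in which every definable relation, of every arity, has the strong Erd\H{o}s--Hajnal property and homogeneous regularity partitions of polynomial size, and every definable binary relation has a cell decomposition. Nevertheless, its edge relation is not the restriction of a relation definable in any distal structure, classical or metric. The proof rests on a new consequence of distality, which fails in random covers of graphs of large degree.

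We also show that the combinatorial properties themselves are inequivalent among $\omega$-stable theories. The strong Erd\H{o}s--Hajnal property for all definable hypergraphs does not imply polynomial regularity, and it does not follow from the same property for all definable bipartite graphs.
\end{abstract}

\section{Introduction}

Semialgebraic hypergraphs have the strong Erd\H{o}s--Hajnal property: every finite box contains a sub-box of constant density on which the relation is constant. They even have regularity partitions of polynomial size in which almost every box is of this kind \cite{APPRS,FPS}. Chernikov and Starchenko \cite{CS18} traced both phenomena to Simon's notion of distality \cite{Simon}, and Anderson \cite{And1,And2} extended their results to real-valued predicates in metric structures.

In both logics there is a converse, provided that the homogeneous boxes are uniformly definable. That proviso plays no role in most combinatorial applications. Without it, the conclusions pass to reducts, and to restrictions of definable relations to arbitrary subsets. This is how one obtains them for the complex field, which is stable, from the real field, which is distal. It is natural to ask whether this is always the explanation:
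\begin{quote}
\emph{If every relation definable in a structure satisfies the distal regularity lemma, must each of these relations be a restriction of one definable in a distal structure?}
\end{quote}

The familiar obstructions to distality go through a failure of regularity. This is the case for fields of positive characteristic \cite{CS18} and for the expanders of large girth in \cite{JNOS}. In 2024, Tong \cite{Tong1} noted that this was the only known way even to exclude a distal expansion. Walsberg \cite{Wal} shows that the strong Erd\H{o}s--Hajnal property is preserved by local trace definability, a relation between structures built from restrictions of the kind above. Chernikov and Starchenko \cite{CS26} recently established the property, together with cell decompositions that need not be definable, for binary relations in all one-based theories.

Some related separations are known. A single relation can satisfy the distal regularity lemma without being definable in a distal structure \cite{Tong2}. A counting argument gives bipartite graphs with the strong Erd\H{o}s--Hajnal property and unbounded semialgebraic complexity \cite{HHPTZ}. In continuous logic, Anderson and Ben Yaacov \cite{ABY} have another method for excluding distal expansions. The question above asks for more on both sides: the hypothesis concerns all first-order formulas at once, and the conclusion allows any distal structure and any embedding into it.

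We answer the question negatively. The example is a random cover of a graph of large girth whose distance relations are semialgebraic. A cover is trivial over any subtree, and this is enough to lift homogeneous boxes from the base. In a distal structure, however, the sides of homogeneous boxes come from families of bounded metric entropy. Each fiber of the cover would then need a short list of subsets that works for all neighboring fibers simultaneously. A random cover has no such lists.

\subsection*{Overview and Results}

Section \ref{sec_prelim} defines the following properties of a classical structure, each of which implies the next.
\begin{enumerate}[(1)]
\item Every definable relation embeds in a distal metric structure (Definition \ref{defn_embed}).
\item Every definable relation has polynomial distal regularity (Definition \ref{defn_reg}).
\item Every definable relation has the strong Erd\H{o}s--Hajnal property.
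\item Every definable binary relation has the strong Erd\H{o}s--Hajnal property.
\end{enumerate}
Property (1) holds for every structure that has a distal expansion or is locally trace definable in a distal structure. For NIP theories, the uniformly definable forms of (2), (3) and (4) are each equivalent to distality \cite{CS18,And2}. We show that without definability, none of the three implications can be reversed.

Section \ref{sec_covers} develops the obstruction to (1). It determines exactly when all covers of a class of graphs fit inside a distal structure.
\begin{cor}[Corollary \ref{cor_degenerate}]
Let $\mathcal T$ be a class of finite graphs. The edge relation of the disjoint union of all finite covers of members of $\mathcal T$ embeds in a distal metric structure if and only if $\mathcal T$ has bounded degeneracy.
\end{cor}

In Section \ref{sec_girth}, we choose base graphs of unbounded degree whose covers all have good regularity properties, and obtain our main result.
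\begin{thm}[Theorem \ref{thm_main}]
There is a countable $\omega$-stable graph $G$ such that:
\begin{itemize}
\item every relation definable in $G$ has polynomial distal regularity, and hence the strong Erd\H{o}s--Hajnal property;
\item every binary relation definable in $G$ has a cell decomposition;
\item the edge relation of $G$ does not embed in any distal metric structure.
\end{itemize}
\end{thm}
Taking covers with many more sheets separates (2) from (3).
\begin{thm}[Theorem \ref{thm_nonpoly}]
There is a countable $\omega$-stable graph in which every definable relation has the strong Erd\H{o}s--Hajnal property and every definable binary relation has a cell decomposition, but whose edge relation does not have polynomial distal regularity.
\end{thm}

Section \ref{sec_arity} separates (3) from (4), using an additive construction.
\begin{thm}[Theorem \ref{thm_arity}]
There are a countable $\F_2$-vector space $V$ and a set $S\subseteq V$ such that $(V,+,S)$ is $\omega$-stable, every definable binary relation has the strong Erd\H{o}s--Hajnal property, and the ternary relation $x+y+z\in S$ does not.
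\end{thm}

\section{Regularity Properties of Relations}\label{sec_prelim}

In this section, we state the consequences of distality as properties of bare relations, and collect the results we need from the literature. Throughout, a \emph{measure} is a finitely supported probability measure. Definable predicates take values in $[0,1]$, and classical structures are regarded as discrete metric structures.

\begin{defn}\label{defn_reg}
Let $R\subseteq X_1\times\dots\times X_n$. A box $A_1\times\dots\times A_n$ is \emph{homogeneous} if it is contained in $R$ or disjoint from $R$.
\begin{itemize}
\item $R$ has the \emph{strong Erd\H{o}s--Hajnal property} (SEH) if there is $\delta>0$ such that for all measures $\mu_i$ on $X_i$, some homogeneous box has $\mu_i(A_i)\ge\delta$ for every $i$.
\item A \emph{$\delta$-regularity partition} for $R$ and $\mu_1,\dots,\mu_n$ consists of a finite partition $\mathcal P_i$ of each $X_i$, such that the non-homogeneous boxes $A_1\times\dots\times A_n$ with $A_i\in\mathcal P_i$ have total product measure at most $\delta$. Its \emph{size} is $\max_i|\mathcal P_i|$.
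\item $R$ has \emph{distal regularity} if for each $0<\delta<1$ there is $K(\delta)$ such that all measures admit a $\delta$-regularity partition of size at most $K(\delta)$. It has \emph{polynomial distal regularity} if we can take $K(\delta)=O(\delta^{-C})$ for some $C$.
\end{itemize}
\end{defn}

Distal regularity implies SEH, since some homogeneous box has product measure at least $\frac12K(\frac12)^{-n}$. Our counterexamples to SEH and to polynomial distal regularity use only uniform measures on finite sets, so they also apply to the unweighted definitions.

\begin{defn}[{See \cite{CGS,CS26}}]\label{defn_cell}
A relation $R\subseteq X\times Y$ has a \emph{cell decomposition} if there are $k$ and finitely many relations $C_i\subseteq X\times Y^k$ with the following property. For every nonempty finite $B\subseteq Y$ and every $a\in X$, there are $i$ and $\bar b\in B^k$ such that the \emph{cell} $\{x:C_i(x,\bar b)\}$ contains $a$, and all its elements have the same $R$-neighbors in $B$. The $C_i$ need not be definable.
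\end{defn}

\begin{defn}\label{defn_embed}
Let $\phi(x_1,\dots,x_n)$ be a predicate definable with parameters in a metric structure $M$, and let $r<s$. A relation $R\subseteq X_1\times\dots\times X_n$ \emph{embeds in $(M,\phi,r,s)$} if there are maps $\alpha_i:X_i\to M^{x_i}$ such that $\phi(\alpha_1(a_1),\dots,\alpha_n(a_n))$ is at least $s$ when $\bar a\in R$, and at most $r$ otherwise. It \emph{embeds in $M$} if this holds for some $\phi,r,s$.
\end{defn}

By a definable $n$-ary relation we mean one given by a formula, possibly with parameters, whose free variables are divided into $n$ finite tuples.

\begin{lem}\label{lem_closure}
Each of SEH, distal regularity, polynomial distal regularity and having a cell decomposition holds for relations that depend on only one coordinate. Each is preserved by Boolean combinations and by pullback along maps $X_i'\to X_i$. The first three are also preserved by adding dummy coordinates.
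\end{lem}
\begin{proof}
The claims about one coordinate, dummy coordinates and complements are immediate. For a pullback, push the measures or the set $B$ forward, and take preimages of the resulting boxes or cells. For an intersection $R\cap R'$, we obtain SEH by finding a large $R$-homogeneous box, conditioning the measures on its sides, and finding a large $R'$-homogeneous box inside it. For regularity, take the common refinement of two $\delta/2$-regularity partitions. For cell decompositions, intersect a cell for $R$ with a cell for $R'$.
\end{proof}

\subsection{Consequences of Distality}

\begin{fact}[{\cite[Theorem 5.8]{CS18}, \cite[Theorem 21]{CS15}, \cite[Section 5.1]{And2}}]\label{fact_distal}
A relation that embeds in a distal metric structure has polynomial distal regularity. A binary relation definable in a classical distal structure has a cell decomposition. In particular, both statements apply to semialgebraic relations.
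\end{fact}

The next two facts are all that our obstruction uses. They hold for generically stable measures, but we need them only in the finitely supported case.

\begin{fact}[{\cite[Section 5]{And2}; classically, \cite[Theorem 3.1]{CS18}}]\label{fact_seh}
Let $\phi(x;y)$ be a definable predicate in a distal metric structure $M$, and let $\varepsilon>0$. There are $0<\delta\le 1$ and definable predicates $\psi_1(x;z_1),\psi_2(y;z_2)$ with the following property. For all measures $\mu$ on $M^x$ and $\nu$ on $M^y$, there are parameters $c_1,c_2$ such that
\[
\int\psi_1(x;c_1)\,d\mu\ge\delta,\qquad \int\psi_2(y;c_2)\,d\nu\ge\delta,
\]
and $\phi$ varies by at most $\varepsilon$ on $\{x:\psi_1(x;c_1)>0\}\times\{y:\psi_2(y;c_2)>0\}$.
\end{fact}

\begin{fact}[{See \cite{And1} and \cite[Section 3]{And2}}]\label{fact_entropy}
Let $\psi(x;z)$ be a definable predicate in an NIP metric structure $M$, for instance a distal one, and let $\eta>0$. There is $L$ such that for every measure $\mu$ on $M^x$, there are $L$ instances of $\psi$ such that every instance is within $\eta$ of one of them in $L^1(\mu)$.
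\end{fact}

This is a form of the VC theorem. The predicate $|\psi(x;z)-\psi(x;z')|$ has an $\eta/2$-approximation whose size is bounded independently of $\mu$. Two instances of $\psi$ that agree to within $\eta/2$ on this approximation are within $\eta$ in $L^1(\mu)$.

\subsection{Hamming Distance}

Both of our constructions draw their regularity from the following observation, which is the rank argument of G\"o\"os, Harms, Imbach and Sokolov.

\begin{lem}[{See \cite{GHIS}}]\label{lem_hamming}
Let $I$ be countable and $t\ge0$. The relation $|A\sd B|\le t$ on finite subsets of $I$ is a pullback of a semialgebraic relation depending only on $t$.
\end{lem}
\begin{proof}
Choose vectors $u_i,v_i\in\R^{t+1}$ for $i\in I$, all of whose entries are algebraically independent. Let $Z(A)=\sum_{i\in A}u_iv_i^{\mathsf T}$, so that
\[
Z(A)-Z(B)=\sum_{i\in A\sd B}\pm u_iv_i^{\mathsf T}.
\]
If $|A\sd B|\le t$, this matrix is singular. Otherwise its determinant is a nonzero integer polynomial in the entries: specialize $t+1$ of the pairs $(u_i,v_i)$ to $(e_1,e_1),\dots,(e_{t+1},e_{t+1})$, and the rest to zero. Thus $|A\sd B|\le t$ if and only if $\det(Z(A)-Z(B))=0$.
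\end{proof}

\section{Covers in Distal Structures}\label{sec_covers}

In this section, we find a property shared by all graph covers that embed in a given distal predicate, and show that random covers lack it.

An \emph{$N$-cover} of a finite graph $T$ is a graph $G$ on $V(T)\times\{1,\dots,N\}$, obtained by placing a perfect matching between the \emph{fibers} $F_u=\{u\}\times\{1,\dots,N\}$ and $F_v$ for each edge $uv$ of $T$. We write $\pi:G\to T$ for the projection. In a \emph{random $N$-cover}, as studied in \cite{AL}, the matchings are uniform and independent. We write $e(A,B)$ for the number of edges between $A$ and $B$.

\begin{defn}\label{defn_correlated}
Let $K$ be a positive integer. An $N$-cover of $T$ is \emph{$K$-correlated} if each vertex $u$ of $T$ can be assigned a list $\mathcal L_u$ of at most $K$ subsets of $F_u$, so that for every edge $uv$ of $T$ there are $A\in\mathcal L_u$ and $B\in\mathcal L_v$ with
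\begin{equation}\label{eq_correlated}
e(A,B)\le\frac{|A||B|}{N}-\frac NK.
\end{equation}
\end{defn}

A $K$-correlated cover is $K'$-correlated for all $K'\ge K$. For a single edge, sets satisfying \eqref{eq_correlated} are easy to find. The content of the definition is that the length of $\mathcal L_u$ does not depend on the degree of $u$.

\begin{thm}\label{thm_obstruction}
Let $\phi(x;y)$ be a definable predicate in a distal metric structure $M$, and let $r<s$. There is $K$ such that for all $N\ge K$, every $N$-cover of a finite graph whose edge relation embeds in $(M,\phi,r,s)$ is $K$-correlated.
\end{thm}
\begin{proof}
Apply Fact \ref{fact_seh} with $\varepsilon=(s-r)/2$ to get $\delta,\psi_1,\psi_2$. Put $\gamma=\delta/4$ and $\eta=\delta\gamma^2/8$. Let $L$ satisfy Fact \ref{fact_entropy} for this $\eta$ and for both $\psi_1$ and $\psi_2$. Choose an integer
\[
K\ge\max\left(2L,\ 2/\gamma^2,\ 2/\delta\right).
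\]

Let $G$ be an $N$-cover of $T$ with $N\ge K$, and let $\alpha:G\to M^x$ and $\beta:G\to M^y$ embed its edge relation. Give each fiber the uniform measure, and view instances of $\psi_1$ and $\psi_2$ as functions on $G$ by composing with $\alpha$ and $\beta$. For each $u$, Fact \ref{fact_entropy} gives a family $\mathcal N_u$ of at most $2L$ functions $F_u\to[0,1]$ such that every instance of $\psi_1$ or $\psi_2$ is within $\eta$ of a member of $\mathcal N_u$ in $L^1(F_u)$. Define
\[
\mathcal L_u=\bigl\{\{a\in F_u:h(a)\ge\delta/2\}:h\in\mathcal N_u\bigr\}.
\]

Now fix an edge $uv$. Fact \ref{fact_seh} gives an instance $f:F_u\to[0,1]$ of $\psi_1$ and an instance $g:F_v\to[0,1]$ of $\psi_2$, both with average at least $\delta$, such that $\phi$ varies by less than $s-r$ on $\{f>0\}\times\{g>0\}$. This box is therefore homogeneous for the edge relation. Its sides have at least $\delta N\ge2$ elements, and the edges between $F_u$ and $F_v$ form a matching, so the box contains no edge.

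Take $f'\in\mathcal N_u$ within $\eta$ of $f$, and $g'\in\mathcal N_v$ within $\eta$ of $g$. Let $A=\{f'\ge\delta/2\}$ and $B=\{g'\ge\delta/2\}$. The average of $f'$ is at least $\delta-\eta$ and at most $|A|/N+\delta/2$. Hence $|A|\ge\gamma N$, and similarly $|B|\ge\gamma N$.

If $ab$ is an edge with $a\in A$ and $b\in B$, then $f(a)=0$ or $g(b)=0$. So $|f(a)-f'(a)|\ge\delta/2$ or $|g(b)-g'(b)|\ge\delta/2$. By Markov's inequality, each alternative holds for at most $2\eta N/\delta$ edges of the matching. Therefore
\[
e(A,B)\le\frac{4\eta N}{\delta}=\frac{\gamma^2N}{2}\le\frac{|A||B|}{N}-\frac{\gamma^2N}{2}\le\frac{|A||B|}{N}-\frac NK.\qedhere
\]
\end{proof}

\subsection{Random Covers}

\begin{lem}\label{lem_random}
Let $T$ be a nonempty finite graph of average degree at least $2K^3$, and let $N\ge2K^3$. Then $T$ has an $N$-cover that is not $K$-correlated.
\end{lem}
\begin{proof}
Let $m=|V(T)|$, and take a random $N$-cover. For a fixed edge $uv$ and fixed $A\subseteq F_u$ and $B\subseteq F_v$, the variable $e(A,B)$ is hypergeometric with mean $|A||B|/N$. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, \eqref{eq_correlated} has probability at most $\exp(-2N/K^2)$.

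Fix a system of lists. It succeeds at a given edge with probability at most
\[
K^2\exp(-2N/K^2)\le\exp(-N/K^2),
\]
since $K^2\le e^{2K}\le e^{N/K^2}$. There are at least $K^3m$ edges, and their matchings are independent, so the system succeeds at all edges with probability at most $e^{-KNm}$. Padding lists by repetition, we need only consider $2^{KNm}$ systems. The cover is thus $K$-correlated with probability at most $(2/e)^{KNm}<1$.
\end{proof}

Recall that a graph is \emph{$d$-degenerate} if each nonempty induced subgraph has a vertex of degree at most $d$.

\begin{cor}\label{cor_degenerate}
Let $\mathcal T$ be a class of finite graphs. The edge relation of the disjoint union of all finite covers of members of $\mathcal T$ embeds in a distal metric structure if and only if $\mathcal T$ has bounded degeneracy.
\end{cor}
\begin{proof}
A $d$-degenerate finite graph has an orientation with outdegrees at most $d$, and this lifts to any cover. Encode each vertex by a $(d+1)$-tuple listing itself and its out-neighbors, padded by repetition. Adjacency is then a Boolean combination of equalities, so it embeds in $(\R,<)$.

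Conversely, suppose the relation embeds, and take $K$ from Theorem \ref{thm_obstruction}. If the degeneracy is unbounded, some $T\in\mathcal T$ has an induced subgraph $T'$ of minimum degree at least $2K^3$. By Lemma \ref{lem_random}, $T'$ has a $2K^3$-cover that is not $K$-correlated. It is an induced subgraph of a cover of $T$, which contradicts Theorem \ref{thm_obstruction}.
\end{proof}

When $N$ is very large compared with the base, random covers also force regularity partitions to be large.

\begin{lem}\label{lem_large_partition}
Let $T$ be a $d$-regular graph with $m$ vertices, where $d\ge1$, and let $\delta=(6m^2)^{-2}$. For all large $N$, there is an $N$-cover of $T$ for which every $\delta$-regularity partition of the edge relation, with respect to the uniform measure on both sides, has size greater than $\delta^{-d/16}$.
\end{lem}
\begin{proof}
Let $K=\lfloor\delta^{-d/8}\rfloor$ and $N\ge d/\delta$. Suppose that an $N$-cover $G$ has a $\delta$-regularity partition of size at most $\delta^{-d/16}$. The common refinement of its two sides is a coloring $c$ of $G$ with at most $K$ colors. Let $Z$ be the set of ordered pairs of colors that occur on an edge. A box whose color pair is in $Z$ is non-homogeneous or consists entirely of edges. The edge relation has density $d/(mN)\le\delta$, so
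\begin{equation}\label{eq_sparse}
|\{(a,b)\in G^2:(c(a),c(b))\in Z\}|\le2\delta m^2N^2.
\end{equation}

Now fix any $c$ and $Z$ satisfying \eqref{eq_sparse}, and choose the cover at random. For an edge $uv$ and $a\in F_u$, let $q_a$ be the number of $b\in F_v$ with $(c(a),c(b))\in Z$. By the AM--GM inequality and $N!\ge(N/e)^N$, the matching over $uv$ uses only color pairs from $Z$ with probability at most
\[
\frac{\prod_a q_a}{N!}\le\frac{(2\delta m^2N)^N}{(N/e)^N}\le(6m^2\delta)^N=\delta^{N/2}.
\]
There are $dm/2$ independent matchings, and at most $K^{mN}2^{K^2}$ choices of $(c,Z)$. So a partition of the stated size exists with probability at most
\[
K^{mN}2^{K^2}\delta^{dmN/4}\le2^{K^2}\delta^{dmN/8},
\]
which tends to $0$ as $N\to\infty$.
\end{proof}

\section{Regularity in Covers of Large Girth}\label{sec_girth}

We now look for base graphs of unbounded degree over which every cover has distal regularity, for all formulas. We use the mod $2$ homology covers that Arzhantseva, Guentner and \v{S}pakula employed in coarse geometry. At short range, their graph distance is a Hamming distance.

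\begin{lem}[{See \cite{AGS}}]\label{lem_base}
For all $d\ge2$ and $g\ge3$, there is a finite $d$-regular graph $T$ of girth at least $g$, whose vertices are subsets of a finite set, such that for all $t<g$,
\[
\dist_T(u,v)\le t\iff|u\sd v|\le t.
\]
\end{lem}
\begin{proof}
Take a finite $d$-regular graph $\Gamma$ of girth at least $g$ \cite{ES}, and fix a vertex $o$. For a set $u$ of edges of $\Gamma$, let $\partial u$ be the set of vertices of odd degree in $u$. The vertices of $T$ are the sets $u$ with $\partial u=\{o\}\sd\{w\}$ for some vertex $w=w(u)$. Join $u$ to $u\sd\{e\}$ for each edge $e$ of $\Gamma$ incident to $w(u)$.

The map $w$ sends the neighbors of $u$ bijectively onto the neighbors of $w(u)$. So $T$ is $d$-regular, and a cycle in $T$ maps to a closed non-backtracking walk in $\Gamma$, which has length at least $g$.

Clearly $|u\sd v|\le\dist_T(u,v)$. If $|u\sd v|<g$, then $u\sd v$ is a forest whose set of odd-degree vertices is $\{w(u)\}\sd\{w(v)\}$. It is therefore empty or a path from $w(u)$ to $w(v)$. Following this path gives a walk of length $|u\sd v|$ from $u$ to $v$ in $T$.
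\end{proof}

For $j\ge1$, put
\[
d_j=2j^3,\qquad g_j=2^{j+1},
\]
and let $T_j$ be given by Lemma \ref{lem_base} for $d_j$ and $g_j$. Until Section \ref{sec_examples}, let $G_j$ be an arbitrary $N_j$-cover of $T_j$, for arbitrary $N_j$. Then $G_j$ is also $d_j$-regular of girth at least $g_j$. Let $T$ and $G$ be the disjoint unions of the $T_j$ and of the $G_j$, with projection $\pi:G\to T$.

\subsection{Definable Sets}

\begin{lem}\label{lem_qe}
The graph $G$ is $\omega$-stable. Every formula with parameters in $G$ is equivalent to a Boolean combination of formulas $x=c$, for $c\in G$, and $\dist(x,y)\le t$, for $t\ge0$.
\end{lem}
\begin{proof}
Name the elements of $G$, and let $G^*$ be an $\aleph_1$-saturated elementary extension. No edge joins $G$ to $G^*\setminus G$, as vertices of $G$ have finite degree. For each $n$, only finitely many vertices of $G$ have degree at most $n$ or lie on a cycle of length at most $n$. Hence $G^*\setminus G$ is a forest in which all degrees are infinite. By saturation, it has infinitely many components.

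Call a finite subset of this forest \emph{convex} if it contains the path between any two of its elements in the same component. Two tuples with the same pairwise distances, allowing $\infty$, have isomorphic convex hulls. An isomorphism between finite convex sets extends to include any further vertex: follow the path to that vertex using new neighbors, or choose a new component. Together with the identity on $G$, these maps form a back-and-forth system. So the listed formulas determine complete types, and the second claim follows by compactness.

A countable elementary submodel contains the paths between its elements. Over it, the type of a vertex is therefore determined by its distance to the submodel and, if this is finite, by the nearest vertex. This leaves countably many types.
\end{proof}

By Lemma \ref{lem_closure}, it remains to study one relation $\dist(x,y)\le t$ at a time. The case $t=0$ is equality, so fix $t\ge1$ and define two relations on $G$:
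\[
D(x,y)\iff\dist_G(x,y)\le t,\qquad E(x,y)\iff\dist_T(\pi x,\pi y)\le t.
\]
Note that $D\subseteq E$. The graphs $G_j$ with $g_j\le4t+1$ contain finitely many vertices in total, so their contribution to $D$ is a Boolean combination of unary relations. While studying $D$, we may therefore discard them and assume that $g_j>4t+1$ for all $j$.

Balls of radius $2t$ in $T$ are then trees. Moreover, $E(x,y)$ holds if and only if $x$ and $y$ lie in the same $G_j$ and $|\pi x\sd\pi y|\le t$. By Lemmas \ref{lem_closure} and \ref{lem_hamming} and Fact \ref{fact_distal}, $E$ has polynomial distal regularity and a cell decomposition.

If $H$ is a subgraph of $T$, not necessarily induced, a \emph{sheet} over $H$ is a connected component of the subgraph of $G$ formed by the vertices and edges that project into $H$.

\begin{lem}\label{lem_sheets}
Let $H\subseteq T$ be a forest, and suppose that $\pi x$ and $\pi y$ are joined by a path of length at most $t$ in $H$. Then $D(x,y)$ holds if and only if $x$ and $y$ lie in the same sheet over $H$.
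\end{lem}
\begin{proof}
Since $H$ is a forest, each sheet projects isomorphically onto a component of $H$. So if $x$ and $y$ are in the same sheet, then $D(x,y)$ holds. Conversely, a path of length at most $t$ from $x$ to $y$ projects to a non-backtracking walk. As $T$ has girth greater than $2t$, this walk is the given path in $H$. So $x$ and $y$ are in the same sheet.
\end{proof}

\subsection{Cell Decompositions and Regularity Partitions}

\begin{lem}\label{lem_cells}
The relation $D$ has a cell decomposition.
\end{lem}
\begin{proof}
For each $p\in G$, let $H_p$ be the ball of radius $2t$ about $\pi p$, and fix a linear order on the sheets over $H_p$. For $x$ lying over $H_p$, let $\sigma_p(x)$ be its sheet.

Let $B\subseteq G$ be finite and nonempty, and let $a\in G$. Take a cell $C\ni a$ from the cell decomposition of $E$. All elements of $C$ have the same set $B_0\subseteq B$ of $E$-neighbors, and none has a $D$-neighbor in $B\setminus B_0$. If $B_0$ is empty, we use the cell $C$.

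Otherwise choose $p\in B_0$. For $x\in C$ and $b\in B_0$, the shortest path from $\pi x$ to $\pi b$ lies in $H_p$. By Lemma \ref{lem_sheets}, $D(x,b)$ holds if and only if $\sigma_p(x)=\sigma_p(b)$. The position of $\sigma_p(a)$ relative to the finite set $\sigma_p(B_0)$ is specified by one of the conditions
\[
\sigma_p(x)=\sigma_p(b'),\qquad \sigma_p(x)<\sigma_p(b'),\qquad \sigma_p(x)>\sigma_p(b'),\qquad \sigma_p(b')<\sigma_p(x)<\sigma_p(b''),
\]
with $b',b''\in B_0$. Intersecting $C$ with this condition gives a cell that contains $a$, and whose elements all have the same $D$-neighbors in $B$. We have used finitely many forms of cell, and three additional parameters from $B$.
\end{proof}

\begin{lem}\label{lem_regularity}
The relation $D$ has distal regularity. If $N_j$ is bounded by a polynomial in $j$, then $D$ has polynomial distal regularity.
\end{lem}
\begin{proof}
Fix measures $\mu,\nu$ on $G$, and $0<\delta<1$. Take a $\delta$-regularity partition $(\mathcal P,\mathcal Q)$ for $E$, with nonempty parts and size at most $m$. Here $m=O(\delta^{-C})$ depends only on $t$ and $\delta$.

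Boxes disjoint from $E$ are already $D$-homogeneous. Call a box of the partition \emph{near} if it is contained in $E$, and call a part \emph{local} if it is a side of a near box. There are at most $2m$ local parts. Each projects into a ball of radius $t$ in a single $T_j$, and we fix a center for that ball. The two sides of a near box lie over the same $T_j$. We refine the local parts in one of two ways, according to the size of $g_j$.

If a local part lies over $T_j$ with $g_j\le16tm+1$, split it into singletons. The number of pieces is at most
\[
b(m)=\max\bigl(\{1\}\cup\{N_j(d_j+1)^t:g_j\le16tm+1\}\bigr),
\]
and the near boxes over these $T_j$ are split into homogeneous boxes.

For the remaining local parts, let $H$ be the union, as subgraphs, of the balls of radius $2t$ about their centers. A component of $H$ is a union of at most $2m$ connected graphs of diameter at most $4t$, so it has diameter at most $8tm$. If it contained a cycle, it would contain one of length at most $16tm+1$, which the girth excludes. Hence $H$ is a forest. By Lemma \ref{lem_sheets}, on each remaining near box $D$ is the relation of lying in the same sheet over $H$.

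Divide the sheets over $H$ into $O(1/\delta)$ classes, each of which is a single sheet or has total $\mu$-measure at most $\delta$. To do this, separate the sheets of measure greater than $\delta/2$ and group the others greedily. Refine each remaining local part according to these classes. A sub-box of a near box is now $D$-homogeneous unless both of its sides lie in the same class $U$, and $U$ has more than one sheet. These exceptional boxes have total measure at most
\[
\sum_U\mu(U)\nu(U)\le\delta.
\]

We have obtained a $2\delta$-regularity partition for $D$ of size $O(m\cdot\max(b(m),1/\delta))$, a bound independent of the measures. If $N_j$ is polynomially bounded, then $N_j(d_j+1)^t=O_t(g_j)$, because $g_j$ grows exponentially. In that case $b(m)=O_t(m)$, and the size is polynomial in $1/\delta$.
\end{proof}

\begin{cor}\label{cor_all_formulas}
Every relation definable in $G$ has distal regularity, and every definable binary relation has a cell decomposition. If $N_j$ is bounded by a polynomial in $j$, then every definable relation has polynomial distal regularity.
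\end{cor}
\begin{proof}
However the variables are grouped, each basic formula of Lemma \ref{lem_qe} either depends on one group, or is a pullback of equality or of a relation $D$ along projections from two groups. Apply Lemmas \ref{lem_closure}, \ref{lem_cells} and \ref{lem_regularity}.
\end{proof}

\subsection{The Counterexamples}\label{sec_examples}

\begin{thm}\label{thm_main}
There is a countable $\omega$-stable graph $G$ such that:
\begin{itemize}
\item every relation definable in $G$ has polynomial distal regularity, and hence SEH;
\item every binary relation definable in $G$ has a cell decomposition;
\item the edge relation of $G$ does not embed in any distal metric structure.
\end{itemize}
\end{thm}
\begin{proof}
Let $N_j=2j^3$. By Lemma \ref{lem_random}, we can choose $G_j$ to be an $N_j$-cover of $T_j$ that is not $j$-correlated. Lemma \ref{lem_qe} and Corollary \ref{cor_all_formulas} give everything but the last claim.

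Suppose that the edge relation embeds in $(M,\phi,r,s)$ with $M$ distal, and take $K$ from Theorem \ref{thm_obstruction}. Since $N_K\ge K$, the cover $G_K$ is $K$-correlated, contrary to its choice.
\end{proof}

\begin{thm}\label{thm_nonpoly}
There is a countable $\omega$-stable graph in which every definable relation has SEH and every definable binary relation has a cell decomposition, but whose edge relation does not have polynomial distal regularity.
\end{thm}
\begin{proof}
Choose $G_j$ by Lemma \ref{lem_large_partition}, and put $\delta_j=(6|V(T_j)|^2)^{-2}\le1/36$. The positive claims again follow from Lemma \ref{lem_qe} and Corollary \ref{cor_all_formulas}. For the uniform measure on $G_j$, every $\delta_j$-regularity partition of the edge relation has size greater than $\delta_j^{-d_j/16}$. As $d_j\to\infty$, no bound of the form $O(\delta^{-C})$ holds.
\end{proof}

\section{Strong Erd\H{o}s--Hajnal for Graphs and Hypergraphs}\label{sec_arity}

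In a distal structure, SEH for hypergraphs follows from the binary case by induction, because a side of a homogeneous box is again definable \cite{CS18,And2}. In this section, we show that the implication fails without definability.

The construction exploits a difference between sums of two and of three dense subsets of $\F_2^n$. A sum of three contains an affine subspace of bounded codimension, by Bogolyubov's argument. A sum of two need not, as Ruzsa's niveau sets show \cite{Ruz}. The same phenomenon underlies the separations of recurrence properties in \cite{Kriz,Gri}. We need a version that holds for every pair of measures and every formula.

\subsection{Sparse Sets Meeting Every Large Subspace}

We write $|x|$ for the number of nonzero coordinates of $x\in\F_2^n$. For $j\ge1$, put
\[
w_j=2j+7,\qquad \ell_j=36j^2w_j^2.
\]

\begin{lem}\label{lem_generators}
For each $j\ge1$ there are $n$ and $S_j\subseteq V_j=\F_2^n$ such that:
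\begin{enumerate}[(i)]
\item $|S_j|\le|V_j|/j$, and $|a|\le w_j$ for all $a\in S_j$;
\item if $A\subseteq S_j$ has at most $3\ell_j$ elements, then $\left|\sum A\right|\ge|A|$;
\item $S_j$ meets every affine subspace of $V_j$ of codimension at most $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S_j$ consist of $(n+1)^{j+2}$ independent random vectors, each the sum of $w_j$ independent uniform draws from $\{0,e_1,\dots,e_n\}$. We keep $j$ fixed and let $n\to\infty$. Property (i) holds for large $n$.

For (ii), fix $k$ of the vectors, where $1\le k\le3\ell_j$, and reveal their $kw_j$ draws in order. Call a draw \emph{wasted} if it is $0$ or repeats an earlier one. Given the earlier draws, this has probability $O(1/n)$. If at most $k(j+3)$ draws are wasted, then the sum has weight at least $kw_j-2k(j+3)=k$. The probability that more are wasted is $O(n^{-k(j+3)})$, and there are $O(n^{k(j+2)})$ choices of the vectors. So (ii) fails with probability $O(1/n)$.

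For (iii), let $U$ be a subspace of codimension at most $j$. The images of the $e_i$ span $V_j/U$, so every element of this quotient is the image of a sum of $j$ elements of $\{0,e_1,\dots,e_n\}$. Conditioning on all but the last $j$ draws, we see that each random vector lies in a given coset of $U$ with probability at least $(n+1)^{-j}$. The coset is thus missed with probability at most $\exp(-(n+1)^2)$. There are at most $2^{j(n+1)}$ affine subspaces to consider, so (iii) fails with probability tending to $0$.
\end{proof}

Let $V=\bigoplus_jV_j$ and $S=\bigcup_jS_j$, and write $S_{\ge k}=\bigcup_{j\ge k}S_j$. For $t\ge0$ and $k\ge\max(t,1)$, let $P_{t,k}$ be the set of sums of at most $t$ elements of $S_{\ge k}$. These sets are definable with parameters in $(V,+,S)$, since $S\setminus S_{\ge k}$ is finite.

\begin{lem}\label{lem_qe_vector}
The structure $(V,+,S)$ is $\omega$-stable. Every formula with parameters in $V$ is equivalent to a Boolean combination of formulas $c+\sum_{i\in I}x_i\in P_{t,k}$ with $c\in V$.
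\end{lem}
\begin{proof}
Name the elements of $V$, and let $(V^*,+,S^*)$ be an $\aleph_1$-saturated elementary extension. Put $S^\circ=S^*\setminus S$. By Lemma \ref{lem_generators}(ii), for each $c\in V$ and $t\ge1$, no sum of $t$ distinct elements of $S_{\ge k}$ equals $c$ once $k$ is large. So $S^\circ$ is linearly independent over $V$. Let $W=V\oplus\spn S^\circ$. Every linear automorphism of $V^*$ that fixes $V$ pointwise and permutes $S^\circ$ is an automorphism of the structure.

By saturation, an element is a sum of at most $t$ members of $S^\circ$ if and only if it satisfies $P_{t,k}$ for all $k\ge\max(t,1)$. So for each linear combination of a tuple, the listed formulas determine whether it lies in $W$. If it does, they also determine its component in $V$, and the number of its summands from $S^\circ$.

Suppose two tuples satisfy the same listed formulas. Matching them gives a linear isomorphism $\theta:U\to U'$ between their spans, which preserves these data. Each element of $S^\circ$ defines a coordinate functional on $U\cap W$. By Fourier inversion on this finite space, the numbers of summands determine how many elements of $S^\circ$ give each nonzero functional. Hence some permutation of $S^\circ$, together with the identity on $V$, induces an automorphism of $W$ that agrees with $\theta$ on $U\cap W$. These two maps combine to an isomorphism $W+U\to W+U'$. It extends to an automorphism of $V^*$, because both spaces have the same finite dimension over $W$. So the tuples have the same type, and the second claim follows by compactness.

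Finally, any countable set lies in a countable subspace $M\supseteq V$ that contains the $S^\circ$-summands of each element of $M\cap W$. Consider the automorphisms fixing $M$ pointwise. The elements outside $M+W$ form a single orbit. Any other element is some $c\in M$ plus a sum of $t$ distinct elements of $S^\circ\setminus M$, and its orbit is determined by $c$ and $t$. So there are countably many $1$-types over $M$.
\end{proof}

\subsection{Binary and Ternary Relations}

\begin{lem}\label{lem_binary}
For $t\ge0$ and $k\ge\max(t,1)$, the relation $R(x,y)$ on $V$ given by $x+y\in P_{t,k}$ has SEH.
\end{lem}
\begin{proof}
For $t=0$ this is equality, so assume $t\ge1$. Give each coordinate $i$ of $V_j$ the weight $\lambda_i=1/w_j$. Regard the coordinates $x_i$ of $x\in V$ as the real numbers $0$ and $1$, and define a metric by
\[
\rho(x,y)^2=\sum_i\lambda_i^2(x_i-y_i)^2.
\]
By Lemma \ref{lem_generators}(i),
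\begin{equation}\label{eq_lipschitz}
R(x,y)\implies\rho(x,y)\le\sum_i\lambda_i|x_i-y_i|\le t.
\end{equation}
Fix measures $\mu,\nu$ on $V$.

\emph{Case 1: the pairs with $\rho(x,y)>2t$ have product measure at least $1/2$.} Choose independent uniform signs $\epsilon_i$, and let $f(x)=\sum_i\epsilon_i\lambda_ix_i$. The variable $f(x)-f(y)$ has second moment $\rho(x,y)^2$ and fourth moment at most $3\rho(x,y)^4$. For $x\ne y$, the Paley--Zygmund inequality gives $|f(x)-f(y)|>\rho(x,y)/2$ with probability at least $3/16$. By symmetry and averaging, we can fix the signs so that the pairs with $f(x)-f(y)>t$ have product measure at least $3/64$.

Let $a$ be the largest real number with $\mu(f\ge a)\ge3/128$. Then $\mu(f>a)<3/128$, which forces $\nu(f<a-t)\ge3/128$. By \eqref{eq_lipschitz}, the box $\{f\ge a\}\times\{f<a-t\}$ is disjoint from $R$.

\emph{Case 2: otherwise.} Some closed ball $\Omega_0$ of radius $2t$ has $\mu(\Omega_0)\ge1/2$. Let $\Omega$ be the concentric closed ball of radius $3t$. By \eqref{eq_lipschitz}, $\Omega_0\times(V\setminus\Omega)$ is disjoint from $R$, so we may assume that $\nu(\Omega)\ge1/2$. It suffices to prove SEH for $R$ on $\Omega\times\Omega$, with a constant depending only on $t$.

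Consider the graph that $R$ induces on $\Omega$, and choose a base point $c$ in each component. We claim that each $x$ in the component of $c$ can be written as $x=c+\sum A(x)$, for a finite $A(x)\subseteq S_{\ge k}$ with $|A(x)\cap S_j|\le\ell_j$ for all $j$.

We use induction along a path from $c$. Suppose that the claim holds for $x$, and that $y=x+\sum B\in\Omega$ with $B\subseteq S_{\ge k}$ and $|B|\le t$. Put $A'=A(x)\sd B$. For $j\ge k$ we have $t\le j\le\ell_j$, so $|A'\cap S_j|\le2\ell_j$. By Lemma \ref{lem_generators}(ii), $|A'\cap S_j|$ is at most the weight of the $V_j$-component of $y+c$. That weight is at most
\[
w_j^2\rho(y,c)^2\le36t^2w_j^2\le\ell_j.
\]
So we may take $A(y)=A'$, which proves the claim.

Now suppose that $x,y\in\Omega$ and $x+y=\sum B$, with $B$ as above. The set $A(x)\sd A(y)\sd B$ has sum $0$, and has at most $3\ell_j$ elements in each $S_j$. By Lemma \ref{lem_generators}(ii), it is empty. It follows that for $x,y\in\Omega$, the relation $R(x,y)$ holds if and only if $x$ and $y$ are in the same component and $|A(x)\sd A(y)|\le t$. By Lemma \ref{lem_hamming}, this is a pullback of a semialgebraic relation depending only on $t$, so Fact \ref{fact_distal} applies.
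\end{proof}

\begin{thm}\label{thm_arity}
The structure $(V,+,S)$ is $\omega$-stable, and every binary relation definable in it has SEH. The ternary relation $x+y+z\in S$ does not have SEH.
\end{thm}
\begin{proof}
Divide the variables into two groups. Each basic formula of Lemma \ref{lem_qe_vector} is a pullback of $x+y\in P_{t,k}$, along an affine map on each group. The first sentence therefore follows from Lemmas \ref{lem_closure}, \ref{lem_qe_vector} and \ref{lem_binary}.

For the second, fix $0<\delta\le1$ and $j\ge4\delta^{-6}$. Let $A,B,C\subseteq V_j$ have density at least $\delta$. Since $S_j$ has density at most $1/j<\delta$, the set $A+B+C$ is not contained in $S$. We use Bogolyubov's argument to show that it meets $S$.

Normalize convolutions and Fourier coefficients by the uniform measure on $V_j$. Let $h=1_A*1_B*1_C$, and let $\Lambda$ be the set of characters $\chi$ with $|\widehat{1_A}(\chi)|\ge\delta^3/2$. It contains the trivial character, and $|\Lambda|\le4\delta^{-6}$ by Parseval's identity. Let $h_\Lambda=\sum_{\chi\in\Lambda}\widehat h(\chi)\chi$. By Cauchy--Schwarz and Parseval,
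\[
\|h-h_\Lambda\|_\infty\le\frac{\delta^3}{2}\sum_\chi|\widehat{1_B}(\chi)||\widehat{1_C}(\chi)|\le\frac{\delta^3}{2}.
\]
The function $h_\Lambda$ has average at least $\delta^3$, and it is constant on the cosets of the common kernel of $\Lambda$. So it is at least $\delta^3$ on some coset, where $h$ must be positive. Thus $A+B+C$ contains an affine subspace of codimension at most $j$, which meets $S_j$ by Lemma \ref{lem_generators}(iii).

Hence no homogeneous box has all three sides of density at least $\delta$ in $V_j$. As $\delta$ was arbitrary, SEH fails.
\end{proof}

\end{document}
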